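\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\supp}{\mathsf{supp}\,}
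\renewcommand{\Re}{\mathsf{Re}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}}

\begin{document}

\title[Sobolev constants without concentration-compactness]{Semiclassical electro-magnetic Sobolev constants without concentration-compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fournais, Le Treust, Raymond and Van Schaftingen on the semiclassical Sobolev constants of the electro-magnetic Robin Laplacian. The upper bound rests on one observation: a minimizer decays exponentially, with uniform constants, away from any hyperplane that bisects its $\sL^p$ mass. The lower bound follows from the linear localization formula and the triangle inequality in $\sL^{p/2}$. No concentration-compactness argument and no sliding partition of unity is needed, and the remainder in the lower bound is improved.
\end{abstract}

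\maketitle
\tableofcontents

\section{Introduction}

\subsection{Description of the problem}

\subsubsection{Geometries and Sobolev constants}
A \emph{geometry} $\sG=(U,\mathsf V,\mathsf A,\mathsf c)$ consists of a smooth open set $U\subset\R^d$, $d\geq2$, smooth potentials $\mathsf V:\overline U\to\R$ and $\mathsf A:\overline U\to\R^d$, and a smooth Robin coefficient $\mathsf c:\partial U\to\R$. For $h>0$ and $p\in[2,2^*)$, where $2^*=\frac{2d}{d-2}$, we put
\begin{gather*}
\mathfrak Q_{\sG,h}(\psi)=\int_U|(-ih\nabla+\mathsf A)\psi|^2+h\mathsf V|\psi|^2\dx x+h^{\frac32}\int_{\partial U}\mathsf c|\psi|^2\dx\sigma\,,\\
\lambda(\sG,h,p)=\inf_{\psi\neq0}\frac{\mathfrak Q_{\sG,h}(\psi)}{\|\psi\|_p^2}\,.
\end{gather*}
Here $\|\cdot\|_p$ is the norm of $\sL^p(U)$, and the infimum runs over the $\psi\in\sL^2(U)$ with $(-ih\nabla+\mathsf A)\psi\in\sL^2(U)$. For $h=1$ this space is denoted by $\sH^1_{\mathsf A}(U)$.

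We fix a geometry $\G=(\Omega,V,\A,\gamma)$ with $\Omega$ bounded and connected. We write $\n$ for the inward unit normal and $\B=(\partial_kA_\ell-\partial_\ell A_k)_{k,\ell}$ for the magnetic matrix. The problem is to describe $\lambda(\G,h,p)$ as $h\to0$.

\subsubsection{Homogeneous models}
For $x\in\overline\Omega$, the linear potential $\mathcal A_x(y)=d\A(x)y$ has the constant magnetic matrix $\B(x)$. We let $\underline\G_x=(\R^d,V(x),\mathcal A_x,0)$, and we define the \emph{model} at $x$ by
\[
\G_x=\underline\G_x\quad\text{if }x\in\Omega\,,\qquad
\G_x=\big(\{y:y\cdot\n(x)>0\},V(x),\mathcal A_x,\gamma(x)\big)\quad\text{if }x\in\partial\Omega\,.
\]
Its domain is denoted by $U_x$. The Sobolev constants of these geometries do not depend on the choice of origin or gauge, nor (by complex conjugation) on the sign convention for $\B$. Leaving $p$ implicit, we write
\[
\lambda_x=\lambda(\G_x,1,p)\,,\qquad\underline\lambda_x=\lambda(\underline\G_x,1,p)\,,\qquad\Lambda=\inf_{x\in\overline\Omega}\lambda_x\,.
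\]
The formula for the lowest Landau level (see \cite[Chapter 1]{FH}) reads
\[
\lambda(\underline\G_x,1,2)=\Tr^+\B(x)+V(x)\,,\qquad\text{where }\ \Tr^+\B=\tfrac12\Tr\sqrt{\B^{\mathsf T}\B}\,.
\]

\subsubsection{Basic properties}
Throughout, $\eps=h^{\frac12}$. The dilation $x=\eps y$ gives
\begin{equation}\label{eq.zoom}
\lambda(\G,h,p)=h^{1+\frac d2-\frac dp}\lambda^\eps\,,\qquad\lambda^\eps:=\lambda(\G^\eps,1,p)\,,
\end{equation}
where $\G^\eps=(\Omega^\eps,V(\eps\,\cdot),\eps^{-1}\A(\eps\,\cdot),\gamma(\eps\,\cdot))$ and $\Omega^\eps=\eps^{-1}\Omega$. We therefore work only with the forms $\q=\mathfrak Q_{\sG,1}$, which we call $\q_x$ when $\sG=\G_x$ and $\q^\eps$ when $\sG=\G^\eps$. For $u\in\sH^1_{\mathsf A}(U)$ and $z\in\R^d$, we set
\[
Du=(-i\nabla+\mathsf A)u\,,\qquad E(u)=|Du|^2+|u|^2\,,\qquad N_z(u)=\int_U(1+|y-z|)^2E(u)\dx y\,,
\]
where $\mathsf A$ is always the potential of the geometry on which $u$ is defined. We call $u$ \emph{normalized} if $\|u\|_p=1$, and $\Ball(z,r)$ denotes a closed ball.

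Besides the Sobolev, trace and Rellich theorems, we use three standard facts. The first is the diamagnetic inequality $|\nabla|u||\leq|Du|$, valid almost everywhere \cite[Theorem 7.21]{LL}. The second is the localization formula, which follows from the Leibniz rule: if $u$ has bounded support and $f$ is real and locally Lipschitz, then
\begin{equation}\label{eq.IMS}
\q(fu)=\Re\q(u,f^2u)+\|u\nabla f\|_2^2\,,
\end{equation}
where $\q(\cdot,\cdot)$ is the sesquilinear form of $\q$. The third is that, for linear $\mathsf A$, the \emph{magnetic translation} $u\mapsto e^{-i\mathsf A(\xi)\cdot y}u(y-\xi)$ translates $|u|$ and $|Du|$ by $\xi$. Compactly supported functions are dense in $\sH^1_{\mathcal A_x}(\R^d)$ and can be moved into $U_x$ in this way. Hence, for all $x\in\overline\Omega$ and $p\in[2,2^*)$,
\begin{equation}\label{eq.half-whole}
\lambda_x\leq\underline\lambda_x\,.
\end{equation}

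\subsubsection{Mathematical context}
When $p=2$, $\lambda(\G,h,p)$ is a lowest eigenvalue, and its comparison with homogeneous models is a classical topic connected with superconductivity (see \cite{HM,FH}, and \cite{BDP} for domains with corners). When $p>2$, Esteban and Lions \cite{EL} obtained minimizers for a constant field on $\R^d$ by concentration-compactness. With the Dirichlet condition, the leading term of the semiclassical asymptotics was found by Di Cosmo and Van Schaftingen \cite{DV}, and Fournais and Raymond \cite{FR} gave remainder estimates in dimension two. The Robin problem in any dimension was treated by Fournais, Le Treust, Raymond and Van Schaftingen \cite[Theorem 1.8]{FLRV}.

Their proof is the only one that we know of. For the upper bound, they construct minimizers of the half-space models by concentration-compactness and derive their decay from Persson's theorem. A second concentration-compactness analysis shows that $x\mapsto\lambda_x$ is lower semi-continuous, and so provides a point at which to place the test function. For the lower bound, they use a two-scale partition of unity whose position is adapted to the function by an averaging argument. Our purpose is to show that all these steps can be avoided.

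\subsection{Assumption and main result}
The following hypothesis is that of \cite{FLRV}. It is in force in the whole paper.

\begin{assumption}\label{a.0}
The function $\Tr^+\B+V$ has no zero in $\Omega$, and
\[
\inf_{x\in\partial\Omega}\lambda(\G_x,1,2)>0\,.
\]
\end{assumption}

\begin{theorem}\label{theo.main}
Let $p\in(2,2^*)$. There are $h_0,C>0$ such that, for $h\in(0,h_0)$,
\[
(1-Ch^{\frac14})\,h^{1+\frac d2-\frac dp}\Lambda\leq\lambda(\G,h,p)\leq(1+Ch^{\frac12}|\log h|)\,h^{1+\frac d2-\frac dp}\Lambda\,.
\]
The factor $|\log h|$ may be omitted if $\Lambda=\lambda_{x_0}<\underline\lambda_{x_0}$ for some $x_0\in\partial\Omega$, and also if $\Lambda=\lambda_{x_0}$ for some $x_0\in\Omega$.
\end{theorem}

This contains \cite[Theorem 1.8]{FLRV}, where the lower bound has $h^{\frac16}$ in place of $h^{\frac14}$.

The idea behind the upper bound is the following. To prove an Agmon estimate for a normalized minimizer $u$ in some region, one has to absorb the nonlinear term there. For this, the mass of $|u|^p$ in the region does not have to be small: any fixed bound less than $1$ is enough. A half-space cut at a median has mass $\frac12$ by definition. Thus $u$ decays exponentially away from its coordinatewise median, and no prior information on its concentration is required. We apply this to the models restricted to large balls, where minimizers exist by Rellich's theorem. The estimates are uniform in the radius and in $x$, so we never need to know whether $\lambda_x$ or $\Lambda$ is attained.

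Several ingredients come from earlier work. Exponential weights are Agmon's method \cite{Agmon}, and the absorption of the nonlinear term by H\"older's inequality is used in \cite[Section 5.2]{FLRV}, in a region first shown to have small mass. Exponential estimates around a median are familiar from the concentration of measure \cite{GM}. Bisecting hyperplanes serve other purposes in \cite{Lopes} and in \cite[Section 2.6]{FLRV}. The freezing of coefficients and the localization scale come from the linear theory \cite{HM,FH}, and test functions at logarithmic distance from the boundary appear in \cite[Section 3.2]{FLRV}. Finally, gluing local Sobolev inequalities by the triangle inequality in $\sL^{p/2}$ is the device used to prove Aubin's inequality on compact manifolds \cite{Aubin} (see also \cite[Section 2]{LP}).

\subsection{Further results}
The median estimate also applies to the minimizers on $\Omega$. This gives the next statement, which is not used in the proof of Theorem~\ref{theo.main}.

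\begin{theorem}\label{theo.loc}
Let $p\in(2,2^*)$.
\begin{enumerate}[\rm (i)]
\item In Theorem~\ref{theo.main}, $h^{\frac14}$ may be replaced by $h^{\frac12}|\log h|$.
\item The set $\mathcal M=\{x\in\overline\Omega:\lambda_x=\Lambda\}$ is not empty. There are $c,C>0$ such that, for $\delta>0$ and $h$ small enough (depending on $\delta$), every normalized minimizer $\psi_h$ for $\lambda(\G,h,p)$ satisfies
\[
\|\psi_h\|_{\sL^p(\{x\in\Omega\,:\,\dist(x,\mathcal M)\geq\delta\})}\leq Ce^{-c\delta h^{-1/2}}\,.
\]
\end{enumerate}
\end{theorem}

Point (ii) implies \cite[Theorem 1.9]{FLRV}, where the rate is $h^{-\rho}$ with $\rho<\frac12$.

\subsection{Organization of the paper}
Section~\ref{sec.models} contains the median estimate and the test functions that it produces for the models. In Section~\ref{sec.upper} we carry them to $\Omega$ and obtain the upper bound. Section~\ref{sec.lower} gives the lower bound and ends the proof of Theorem~\ref{theo.main}. Theorem~\ref{theo.loc} is proved in Section~\ref{sec.loc}, and Section~\ref{sec.pers} mentions two questions. Unless otherwise stated, constants depend only on $\G$ and $p$.

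\section{Sobolev constants with homogeneous geometry}\label{sec.models}

When $x\in\partial\Omega$, we use orthonormal coordinates $y=(y',y_d)$ in which $U_x=\{y_d>0\}$.

\subsection{Uniform coercivity}

\begin{lemma}\label{lem.coer}
Let $p\in[2,2^*)$. There is $K\geq1$ such that every model $\sG=\G_x$, $x\in\overline\Omega$, satisfies
\begin{equation}\label{eq.K}
\lambda(\sG,1,p)\leq K\qquad\text{and}\qquad\|u\|_p^2+\int_UE(u)\dx y\leq K\q(u)\quad\text{for all }u\in\sH^1_{\mathsf A}(U)\,.
\end{equation}
In particular, $\Lambda\geq K^{-1}>0$.
\end{lemma}

\begin{proof}
The first inequality follows by testing with a fixed bump function, centered at $0$ if $x\in\Omega$ and at $\n(x)$ if $x\in\partial\Omega$.

The continuous function $\Tr^+\B+V$ is positive on $\partial\Omega$, by Assumption~\ref{a.0} and \eqref{eq.half-whole} with $p=2$. It has no zero in $\Omega$, so its minimum on the connected set $\overline\Omega$ is positive. Hence $\q_x(u)\geq c\|u\|_2^2$, with $c>0$ independent of $x\in\overline\Omega$. On a half-space, the diamagnetic inequality gives, for almost every $y'$,
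\begin{equation}\label{eq.trace}
|u(y',0)|^2\leq2\int_0^\infty|u||Du|\dx y_d\,.
\end{equation}
Thus all models satisfy $\q_x(u)\geq\frac12\|Du\|_2^2-C\|u\|_2^2$. The two lower bounds together give $\int E(u)\leq C\q_x(u)$. Finally $\|u\|_p^2\leq C\int E(u)$, by the Sobolev inequality for $|u|$.
\end{proof}

\subsection{Exponential estimates around a median}
Let $p\in(2,2^*)$, and let $\sG$ be a model, or a geometry with bounded domain, that satisfies \eqref{eq.K}. For large $R$, we put
\[
X_R=\{u\in\sH^1_{\mathsf A}(U):\supp u\subset\Ball(0,R)\}\,,\qquad\mu_R=\inf\{\q(u):u\in X_R,\ \|u\|_p=1\}\,.
\]
On $X_R$, $\q^{1/2}$ is a Hilbert norm equivalent to the $\sH^1$ norm. The embedding $X_R\subset\sL^p(U)$ is compact, so $\mu_R$ is attained. Since functions with bounded support are dense in $\sH^1_{\mathsf A}(U)$, we have $\mu_R\to\lambda(\sG,1,p)$ as $R\to\infty$.

\begin{proposition}\label{prop.median}
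There are $a,C,L_0>0$, depending only on $d$, $p$ and $K$, with the following property. If $\mu_R\leq2K$ and $u$ is a normalized minimizer for $\mu_R$, then there is $z\in\R^d$ such that
\begin{equation}\label{eq.decay}
\|e^{a|y-z|}u\|_p^2+\int_Ue^{2a|y-z|}E(u)\dx y\leq C\,.
\end{equation}
Moreover, for each $L\geq L_0$ there is a normalized $u_L\in X_R$ with
\begin{equation}\label{eq.trunc}
\supp u_L\subset\Ball(z,L)\,,\qquad\q(u_L)\leq\mu_R+Ce^{-2aL}\,,\qquad N_z(u_L)\leq C\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ be real and locally Lipschitz, so that $fu$ and $f^2u$ belong to $X_R$. The Euler--Lagrange equation gives $\Re\q(u,f^2u)=\mu_R\int|fu|^2|u|^{p-2}$. By \eqref{eq.IMS} and H\"older's inequality,
\begin{equation}\label{eq.key}
\q(fu)\leq\Big(\int_{\{f\neq0\}}|u|^p\dx y\Big)^{1-\frac2p}\mu_R\|fu\|_p^2+\|u\nabla f\|_2^2\,.
\end{equation}
We use this inequality twice.

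Choose $z$ so that each of the $2d$ half-spaces $\{\pm(y_j-z_j)>0\}$ has mass $\frac12$ for the probability measure $|u|^p\dx y$. Let $s$ be one of the functions $\max(0,\pm(y_j-z_j))$, and put
\[
\theta=1-2^{\frac2p-1}>0\,,\qquad b=\sqrt{\frac{\theta}{4K}}\,,\qquad f=e^{bs}-1\,.
\]
The set $\{f\neq0\}$ has mass $\frac12$, and $\mu_R\|fu\|_p^2\leq\q(fu)$. So \eqref{eq.key} and \eqref{eq.K} give
\[
\theta\,\q(fu)\leq\|u\nabla f\|_2^2\leq b^2\|e^{bs}u\|_2^2\leq\frac\theta4\,\q(e^{bs}u)\,.
\]
Since $e^{bs}u=u+fu$, the triangle inequality for $\q^{1/2}$ yields $\q(e^{bs}u)\leq4\q(u)\leq8K$. From \eqref{eq.K} and $e^{bs}|Du|\leq|D(e^{bs}u)|+be^{bs}|u|$, we get
\[
\|e^{bs}u\|_p^2+\int_Ue^{2bs}E(u)\dx y\leq C\,.
\]
With $a=b/\sqrt d$, the weight $e^{a|y-z|}$ is at most the largest of the $2d$ weights $e^{bs}$. This proves \eqref{eq.decay}.

Next, let $\chi=\min(1,\max(0,L-|y-z|))$. By \eqref{eq.decay},
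\[
\|(1-\chi)u\|_p+\|u\nabla\chi\|_2\leq Ce^{-aL}\,.
\]
In particular $\|\chi u\|_p\geq\frac12$ for $L\geq L_0$, if $L_0$ is large enough. Taking $f=\chi$ in \eqref{eq.key}, we find $\q(\chi u)\leq\mu_R\|\chi u\|_p^2+Ce^{-2aL}$. Since also $E(\chi u)\leq3E(u)$, the function $u_L=\chi u/\|\chi u\|_p$ satisfies \eqref{eq.trunc}.
\end{proof}

\subsection{Test functions for the models}
It remains to bring the center $z$ near the origin.

\begin{corollary}\label{cor.test}
Let $p\in(2,2^*)$, $x\in\overline\Omega$ and $L\geq L_0$. There are $z\in\Ball(0,2L)$ and a normalized $v\in\sH^1_{\mathcal A_x}(U_x)$ such that
\[
\supp v\subset\Ball(z,L)\,,\qquad\q_x(v)\leq\lambda_x+Ce^{-2aL}\,,\qquad N_z(v)\leq C\,.
\]
If $x\in\Omega$, the point $z$ can be prescribed. If $x\in\partial\Omega$ and $\lambda_x<\underline\lambda_x$, one can take $|z|\leq L_x$, where $L_x$ depends on $x$ but not on $L$.
\end{corollary}

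\begin{proof}
Apply Proposition~\ref{prop.median} to $\G_x$, with $R$ so large that $\mu_R\leq\lambda_x+e^{-2aL}$. We take for $v$ a magnetic translate of $u_L$. If $x\in\Omega$, every translation is allowed.

If $x\in\partial\Omega$, a tangential translation makes $z'=0$. We have $z_d>-L$, since $\Ball(z,L)$ meets $U_x$. If $z_d>2L$, we also translate in the normal direction until $z_d=2L$. The support stays away from $\partial U_x$, so the norms and the energy are unchanged.

Suppose finally that $\eta=\frac12(\underline\lambda_x-\lambda_x)>0$. We then also require $\mu_R\leq\lambda_x+\eta$, and we fix $L_x\geq L_0$ such that $Ce^{-2aL_x}<\eta$, with $C$ as in \eqref{eq.trunc}. Then $\q_x(u_{L_x})<\underline\lambda_x$. So $\Ball(z,L_x)$ meets $\partial U_x$, for otherwise the extension of $u_{L_x}$ by zero would contradict the definition of $\underline\lambda_x$. Thus $|z_d|\leq L_x$ before the translations, and they do not increase $|z_d|$.
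\end{proof}

\section{Upper bound of $\lambda(\G,h,p)$}\label{sec.upper}

\subsection{Comparison with the homogeneous geometry}
One lemma will serve for both bounds. We extend $V$ and $\A$ to smooth, compactly supported functions on $\R^d$. For $x\in\Omega$, let $\Phi(\xi)=x+\xi$. For $x\in\partial\Omega$, write $\partial\Omega$ near $x$ as the graph of a function $g$ over its tangent plane, so that $g(0)=0$ and $\nabla g(0)=0$, and let
\[
\Phi(\xi)=x+\xi+g(\xi')\n(x)\,.
\]
In both cases $d\Phi(0)=\Id$ and $\det d\Phi\equiv1$. Since $\partial\Omega$ is smooth and compact, there is $r_0>0$ with the following properties, for all $x\in\overline\Omega$. The map $\Phi$ is defined on $\Ball(0,r_0)$, with derivatives bounded independently of $x$. It is $2$-Lipschitz, as is its inverse, and its image contains $\Ball(x,r_0/2)$. If $x\in\partial\Omega$, then $\Phi(\xi)\in\Omega$ exactly when $\xi_d>0$.

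We put $F(y)=\eps^{-1}\Phi(\eps y)$. A function $v\in\sH^1_{\mathcal A_x}(U_x)$ is called \emph{admissible} if $\supp v\subset\Ball(0,\eps^{-1/2})$ and if, when $x\in\Omega$, $F(\supp v)\subset\Omega^\eps$.

\begin{lemma}\label{lem.freeze}
There are $\eps_0,C>0$ such that, for $\eps<\eps_0$, $x\in\overline\Omega$ and $|z|\leq\eps^{-1/2}$, there is a real polynomial $\phi$ with the following property. For admissible $v$, define $w\in\sH^1(\Omega^\eps)$ by $w\circ F=e^{-i\phi}v$, extended by zero. Then $w$ and $v$ have the same Lebesgue norms, $E(v)\leq CE(w)\circ F$, and
\begin{equation}\label{eq.freeze}
|\q^\eps(w)-\q_x(v)|\leq C\eps(1+|z|)N_z(v)\,.
\end{equation}
\end{lemma}

Note that every $w\in\sH^1(\Omega^\eps)$ supported in $\Ball(x/\eps,\frac12\eps^{-1/2})$, and away from $\partial\Omega^\eps$ if $x\in\Omega$, comes from an admissible $v$ in this way.

\begin{proof}
The Lebesgue norms agree because $\det dF\equiv1$. The pull-back by $F$ of the vector potential of $\G^\eps$ is
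\[
\widetilde\A(y)=\eps^{-1}\big((d\Phi)^{\mathsf T}(\A\circ\Phi)\big)(\eps y)\,.
\]
Its second derivatives are $\mathcal O(\eps)$. Its magnetic matrix at $0$ is $\B(x)$, since pull-backs commute with the exterior derivative and $d\Phi(0)=\Id$. The Jacobian matrix of $\widetilde\A-\mathcal A_x$ at $0$ is therefore symmetric. So we can choose $\phi$ of degree at most two such that
\[
r=\widetilde\A-\mathcal A_x-\nabla\phi\qquad\text{satisfies}\qquad dr(0)=0\,,\quad r(z)=0\,.
\]
Then $|dr(y)|\leq C\eps|y|$, and for $|y|\leq\eps^{-1/2}$ we get
\[
|r(y)|\leq C\eps(|y|+|z|)|y-z|\leq4C\,.
\]
The chain rule gives
\[
(Dw)\circ F=e^{-i\phi}\big((dF)^{\mathsf T}\big)^{-1}(Dv+rv)\,,\qquad dF(y)=\Id+\mathcal O(\eps|y|)\,,
\]
and the bound on $E(v)$ follows. Moreover $V(\Phi(\eps y))=V(x)+\mathcal O(\eps|y|)$. On $\partial U_x$ we have $\gamma(\Phi(\eps y))=\gamma(x)+\mathcal O(\eps|y|)$, and the surface element is $1+\mathcal O(\eps|y|)$. Since $r$ is bounded, expanding the square gives
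\[
|\q^\eps(w)-\q_x(v)|\leq C\int_{U_x}(\eps|y|+|r|)E(v)\dx y+C\eps\int_{\partial U_x}|y'||v|^2\dx y'\,.
\]
By \eqref{eq.trace}, the last integral is at most $\int_{U_x}|y|E(v)\dx y$. It remains to observe that $\eps|y|+|r(y)|\leq C\eps(1+|z|)(1+|y-z|)^2$.
\end{proof}

\subsection{Interior and boundary estimates}

\begin{proposition}\label{prop.upper}
Let $p\in(2,2^*)$. There are $\eps_0,C>0$ such that, for all $\eps<\eps_0$ and all $x\in\overline\Omega$,
\[
\lambda^\eps\leq\lambda_x+C\eps|\log\eps|\,.
\]
If $x\in\Omega$, or if $x\in\partial\Omega$ and $\lambda_x<\underline\lambda_x$, the same holds without the logarithm, with $\eps_0$ and $C$ depending on $x$.
\end{proposition}

\begin{proof}
Take $v$ and $z$ from Corollary~\ref{cor.test}, with $L=a^{-1}|\log\eps|$. When $x\in\Omega$, we prescribe $z=0$ if $\dist(x,\partial\Omega)>\eps L$, and otherwise $z=2L\n(\bar x)$, where $\bar x$ is the point of $\partial\Omega$ nearest to $x$. This ensures $\Ball(x+\eps z,\eps L)\subset\Omega$ as soon as $3\eps L$ is less than the width of a tubular neighborhood of $\partial\Omega$. In all cases $\supp v\subset\Ball(0,3L)$, so $v$ is admissible for $\eps$ small, independently of $x$. Lemma~\ref{lem.freeze} provides a normalized $w$ such that
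\[
\lambda^\eps\leq\q^\eps(w)\leq\lambda_x+C\eps^2+C\eps(1+|z|)\,.
\]
We always have $|z|\leq2L$. In the two special cases, $|z|$ stays bounded as $\eps\to0$.
\end{proof}

\section{Lower bound of $\lambda(\G,h,p)$}\label{sec.lower}

The argument is the same for $p=2$ and for $p>2$.

\begin{proposition}\label{prop.lower}
Let $p\in[2,2^*)$. For $\eps$ small enough, $\lambda^\eps\geq(1-C\eps^{\frac12})\Lambda$.
\end{proposition}

\begin{proof}
Let $\ell=\eps^{-1/4}$. By dilating a fixed periodic partition of unity, we get smooth real functions $(\chi_k)_{k\in\Z^d}$, with supports of diameter at most $\ell$, such that $\sum_k\chi_k^2=1$ and $\sum_k|\nabla\chi_k|^2\leq C_0\ell^{-2}$. Let $w\in\sH^1(\Omega^\eps)$ and $w_k=\chi_kw$. Summing \eqref{eq.IMS} over $k$, we obtain
\begin{equation}\label{eq.sum}
\q^\eps(w)\geq\sum_k\big(\q^\eps(w_k)-C_0\ell^{-2}\|w_k\|_2^2\big)\,.
\end{equation}
Fix $k$ with $w_k\neq0$. Choose $x\in\overline\Omega$ with $x/\eps\in\supp\chi_k$, taking $x\in\partial\Omega$ whenever this is possible. In Lemma~\ref{lem.freeze} with $z=0$, the function $w_k$ comes from an admissible $v$ supported in $\Ball(0,2\ell)$. By \eqref{eq.K}, we have $N_0(v)\leq C\ell^2\q_x(v)$ and $\|v\|_2^2\leq K\q_x(v)$. Therefore, for small $\eps$,
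\[
\q^\eps(w_k)-C_0\ell^{-2}\|w_k\|_2^2\geq(1-C\eps\ell^2-C\ell^{-2})\,\q_x(v)\geq(1-2C\eps^{\frac12})\Lambda\|w_k\|_p^2\,.
\]
We insert this in \eqref{eq.sum} and conclude with the triangle inequality in $\sL^{p/2}$:
\[
\sum_k\|w_k\|_p^2=\sum_k\big\|\chi_k^2|w|^2\big\|_{p/2}\geq\Big\|\sum_k\chi_k^2|w|^2\Big\|_{p/2}=\|w\|_p^2\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo.main}]
Recall \eqref{eq.zoom}, that $\eps=h^{\frac12}$, and that $\Lambda>0$. The lower bound is Proposition~\ref{prop.lower}. The upper bound follows by taking the infimum over $x$ in Proposition~\ref{prop.upper}. The last assertion is the second part of that proposition, with $x=x_0$.
\end{proof}

\section{Semiclassical localization}\label{sec.loc}

We now prove Theorem~\ref{theo.loc}.

\subsection{A sharper lower bound}
For small $\eps$, the geometries $\G^\eps$ satisfy \eqref{eq.K} with a constant independent of $\eps$. Indeed, $\lambda^\eps$ is bounded by Proposition~\ref{prop.upper}. Proposition~\ref{prop.lower}, for the exponents $2$ and $p$, gives $\|w\|_2^2+\|w\|_p^2\leq C\q^\eps(w)$. The trace inequality from $\mathsf W^{1,1}(\Omega)$ to $\sL^1(\partial\Omega)$, applied to $|w(\cdot/\eps)|^2$, gives
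\[
\int_{\partial\Omega^\eps}|w|^2\dx\sigma\leq C\int_{\Omega^\eps}|w||Dw|+\eps|w|^2\dx y\,,
\]
and then $\|Dw\|_2^2\leq C\q^\eps(w)$ as in Lemma~\ref{lem.coer}.

We can thus use Proposition~\ref{prop.median}, with $R$ so large that $X_R=\sH^1(\Omega^\eps)$ and $\mu_R=\lambda^\eps$. In particular, minimizers exist. Let $\psi_h$ be a normalized minimizer and $u=\eps^{d/p}\psi_h(\eps\,\cdot)$. Let $\zeta$ be the center given by the proposition, and let $w=u_L$ with $L=a^{-1}|\log\eps|$.

If $\Ball(\zeta,L)$ meets $\partial\Omega^\eps$, choose $x\in\partial\Omega$ with $x/\eps$ in this ball. Otherwise the ball lies in $\Omega^\eps$, and we choose $x=\eps\zeta$. Apply Lemma~\ref{lem.freeze} with $z=F^{-1}(\zeta)$, so that $|z|\leq2L$. The function $w$ comes from a normalized admissible $v$, and $N_z(v)\leq CN_\zeta(w)\leq C$. By \eqref{eq.trunc} and \eqref{eq.freeze},
\begin{equation}\label{eq.center}
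\Lambda\leq\lambda_x\leq\q_x(v)\leq\lambda^\eps+C\eps|\log\eps|\,,\qquad|x-\eps\zeta|\leq\eps L\,.
\end{equation}
This proves point (i).

\subsection{Position of the center}

\begin{lemma}\label{lem.lsc}
The function $x\mapsto\lambda_x$ is lower semi-continuous on $\overline\Omega$.
\end{lemma}

\begin{proof}
Let $x_n\to x_*$. We may assume that the $x_n$ all lie in $\Omega$, or all lie on $\partial\Omega$. Fix $L\geq L_0$, and let $v_n$ be given by Corollary~\ref{cor.test} at $x_n$. These functions are supported in $\Ball(0,3L)$, and they are bounded in $\sH^1$ by \eqref{eq.K}. In the boundary case, we identify $U_{x_n}$ with $U_{x_*}$ by rotations tending to the identity. The coefficients of $\G_{x_n}$ then converge, uniformly on $\Ball(0,3L)$, to those of $\underline\G_{x_*}$ in the interior case and to those of $\G_{x_*}$ in the boundary case. So the energy of $v_n$ in the limit geometry is $\q_{x_n}(v_n)+o(1)$. With \eqref{eq.half-whole}, this gives $\lambda_{x_*}\leq\liminf\lambda_{x_n}+Ce^{-2aL}$, and we let $L\to\infty$.
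\end{proof}

By the lemma, $\mathcal M$ is not empty, and the infimum of $\lambda_x$ over the compact set $\{x\in\overline\Omega:\dist(x,\mathcal M)\geq\delta/4\}$ is larger than $\Lambda$. By Proposition~\ref{prop.upper}, the point $x$ in \eqref{eq.center} satisfies $\lambda_x\leq\Lambda+C\eps|\log\eps|$. For small $\eps$ it therefore lies outside that set, and $\dist(\eps\zeta,\mathcal M)\leq\delta/2$. Consequently $\dist(\eps y,\mathcal M)\geq\delta$ implies $|y-\zeta|\geq\delta/(2\eps)$. Point (ii) now follows from \eqref{eq.decay}, with $c=a/2$.

\section{Some perspectives}\label{sec.pers}

Theorems~\ref{theo.main} and~\ref{theo.loc} give $\lambda^\eps=\Lambda+\mathcal O(\eps|\log\eps|)$. In both directions, the logarithm comes from functions centered at a distance of order $\eps|\log\eps|$ from $\partial\Omega$. We have not determined whether it is needed in either bound.

The constants in Proposition~\ref{prop.median} depend on the geometry only through \eqref{eq.K}. The proposition may therefore be useful for domains with corners, a question raised in \cite[Section 8]{FLRV}. There, one would also need a substitute for Lemma~\ref{lem.freeze} near the singular points.

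\end{document}
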